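\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bF}{\mathbb{F}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Post-Lie structures on restricted simple Lie algebras]{Post-Lie and pre-Lie structures \\ on restricted simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be a restricted simple Lie algebra over an algebraically closed field of characteristic $p>3$, other than the Melikyan algebra. We show that $\fg$ carries a pre-Lie structure if and only if it is a Witt algebra, a special algebra, or the contact algebra in three variables. In all remaining cases, which include every classical type, it carries exactly two post-Lie structures.
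\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\fg$ be a finite-dimensional Lie algebra over a field $k$. A \emph{post-Lie structure} on $\fg$ consists of a second Lie algebra $\fn=(\fg,\{\,,\})$ on the same vector space, called its \emph{type}, and a bilinear product satisfying
\begin{align*}
[x,y]&=x\cdot y-y\cdot x+\{x,y\},\\
[x,y]\cdot z&=x\cdot(y\cdot z)-y\cdot(x\cdot z),\\
x\cdot\{y,z\}&=\{x\cdot y,z\}+\{y,x\cdot z\}.
\end{align*}
When $\fn$ is abelian, this is a \emph{pre-Lie}, or left-symmetric, structure. These notions describe affine actions on Lie groups; see \cite{Bu06,BDV}. They are also the infinitesimal counterparts of regular subgroups of a holomorph, and hence of Hopf-Galois structures and skew braces.

Every $\fg$ has the post-Lie structures
\begin{equation}\label{two}
\begin{cases}
x\cdot y=0,&\{x,y\}=[x,y],\\
x\cdot y=[x,y],&\{x,y\}=-[x,y].
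\end{cases}
\end{equation}
Let us call $\fg$ \emph{rigid} if it has no others. A non-abelian rigid algebra has no pre-Lie structure. The corresponding property of finite groups was established by Byott \cite{By} for non-abelian simple groups, and by Tsang \cite{Ts} in the following form.\begin{thm}\label{group thm}
A finite Galois extension with quasisimple Galois group has exactly two Hopf-Galois structures.
\end{thm}

Over $\mathbb{C}$, Helmstetter \cite{He} showed that perfect Lie algebras have no pre-Lie structure. By \cite{BDV,BD}, we also have the next result; see \cite{BDM} for the semisimple case.

\begin{thm}
Every finite-dimensional complex simple Lie algebra is rigid.
\end{thm}

Both statements fail in characteristic $p$, as the Witt algebras show. The problem of finding the simple modular Lie algebras with a pre-Lie structure goes back to Burde \cite{Bu94}; see also \cite{Bu06}. He proved that $\mathfrak{sl}_2$ has one when $p=3$ and not when $p>3$. He also proved, under some restrictions on $p$ and the root system, that a classical simple algebra can have one only if $p$ divides its dimension. As far as we know, the problem has remained open even for the classical algebras. We shall settle it for them when $p>3$, allowing an arbitrary type $\fn$.

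\begin{thm}\label{classical thm}
Let $G$ be a simply connected simple algebraic group over an algebraically closed field of characteristic $p>3$. Then $\Lie(G)$ and its quotient by its center are rigid.
\end{thm}

The simple quotients above are the \emph{classical} algebras; the five exceptional root systems are included. By \cite{BW,Str}, the other restricted simple Lie algebras for $p>3$ are the Witt, special, Hamiltonian and contact algebras
\begin{align*}
W(m)&=W(m;\underline{1}),& S(m)&=S(m;\underline{1})^{(1)}\quad(m\geq3),\\
H(2r)&=H(2r;\underline{1})^{(2)},& K(2r+1)&=K(2r+1;\underline{1})^{(1)},
\end{align*}
together with one Melikyan algebra, of dimension $125$, when $p=5$.

\begin{thm}\label{Cartan thm}
Let $k$ be algebraically closed of characteristic $p>3$.
\begin{enumerate}[(a)]
\item The algebras $H(2r)$ with $r\geq1$ and $K(2r+1)$ with $r\geq2$ are rigid.
\item The algebras $W(m)$, $S(m)$ and $K(3)$ have a pre-Lie structure.
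\end{enumerate}
\end{thm}

The structure on $W(m)$ is well known. For $p>5$, the two theorems decide the problem for every restricted simple Lie algebra. Rigidity passes to forms over subfields, for instance finite fields, by extension of scalars. We do not treat the Melikyan algebra, the non-restricted simple algebras, or $p\leq3$.

Our strategy is the one behind Theorem~\ref{group thm}. A structure gives a bijective crossed homomorphism and two homomorphisms $f$ and $h$. We pass to a quotient of $\fn$ by a maximal invariant ideal. Abelian quotients are excluded by means of small representations, and on a simple quotient a fixed point theorem forces $f$ or $h$ to vanish. One difficulty has no counterpart for groups: a coboundary of a Lie algebra can be surjective. For the classical algebras we must therefore look below the top quotient of $\fn$.

\section{Crossed homomorphisms}

From now on, $k$ is algebraically closed of characteristic $p>3$, and all algebras and modules are finite-dimensional. Let $\fg$ and $\fn$ be Lie algebras, possibly of different dimensions, and let $f\in\Hom(\fg,\Der(\fn))$. A \emph{crossed homomorphism} is a linear map $\gamma:\fg\to\fn$ such that
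\[\gamma([x,y])=f(x)\gamma(y)-f(y)\gamma(x)+\{\gamma(x),\gamma(y)\}.\]
For abelian $\fn$, this is a \emph{cocycle}. We write $\partial v$ for the coboundary $x\mapsto xv$.

\begin{prop}\label{fh prop}
Put $h=f+\ad\circ\,\gamma$.
\begin{enumerate}[(a)]
\item We have $h\in\Hom(\fg,\Der(\fn))$.
\item The post-Lie structures on $\fg$ arise from the bijective crossed homomorphisms, by identifying $\fg$ with $\fn$ through $\gamma$ and putting $x\cdot y=f(x)y$.
\item The two structures $(\ref{two})$ are those with $f=0$ and $h=0$, respectively.
\end{enumerate}
\end{prop}
\begin{proof}
These follow directly from the definitions; cf. \cite{BDV}.
\end{proof}

An ideal of $\fn$ is \emph{invariant} if it is stable under $f(\fg)$, or equivalently under $h(\fg)$. A \emph{chief factor} is a non-zero quotient of two invariant ideals with no invariant ideal strictly between them. We write $\fn^i$ for the lower central series.

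\begin{prop}\label{quotient prop}
Suppose that $\gamma$ is surjective.
\begin{enumerate}[(a)]
\item For any invariant ideal $I$, the induced map $\fg\to\fn/I$ is a surjective crossed homomorphism.
\item If $\fn^3=0$, then $\rho=\frac12(f+h)$ is a representation of $\fg$ on $\fn$ for which $\gamma$ is a cocycle. It agrees with $f$ on $\fn^2$ and on $\fn/\fn^2$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (a) is clear. For (b), which is taken from \cite{BDV}, expand $\rho=f+\frac12\ad\circ\,\gamma$ and use $\ad(\fn^2)=0$.
\end{proof}

We shall bound dimensions with the following standard observation.

\begin{lem}\label{bound lem}
Let $\fa$ be an abelian ideal of a Lie algebra $\fb$. Let $v\neq0$ be a vector in a $\fb$-module $V$ with $av=\lambda(a)v$ for all $a\in\fa$. If the pairing $\lambda([a,b])$ on $\fa\times\fb$ has rank $m$, then $\dim V\geq p^m$.
\end{lem}
\begin{proof}
Choose $a_i\in\fa$ and $b_i\in\fb$ with $\lambda([a_i,b_j])=\delta_{ij}$ for $1\leq i,j\leq m$. Let $J=(j_1,\dots,j_m)$ have entries less than $p$. The operator $\prod_i(a_i-\lambda(a_i))^{j_i}$ kills $b^{J'}v$ if $|J'|\leq|J|$ and $J'\neq J$, and it sends $b^Jv$ to $J!\,v$. So the vectors $b^Jv$ are independent.
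\end{proof}

\section{Consequences of the classification theorems}

Put $\cO_m=k[t_1,\dots,t_m]/(t_1^p,\dots,t_m^p)$, with $\cO_0=k$.

\begin{lem}\label{Block lem}
Let $A$ be a Lie algebra or a commutative associative algebra with $A^2\neq0$. Suppose that some set of derivations stabilizes no ideal other than $0$ and $A$. Then $A\simeq S\otimes\cO_m$ with $S$ simple and $m\geq0$. In the commutative case $S=k$.
\end{lem}
\begin{proof}This is Block's theorem \cite{Bl}.\end{proof}

\begin{lem}\label{Out lem}
If $S$ is a simple Lie algebra, then $\Der(S)/\ad(S)$ is solvable.
\end{lem}
\begin{proof}This is the Zassenhaus conjecture. For $p>3$ it follows from the classification \cite{Str}; see \cite{BMP}.\end{proof}

\begin{lem}\label{fpf lem}
Every automorphism of a classical simple Lie algebra, of $H(2r)$, or of $K(2r+1)$ fixes a non-zero element.
\end{lem}
\begin{proof}
It suffices to find the eigenvalue $1$ on a subquotient. In the classical case, the automorphism comes from one of $G$ by \cite{St61}, and so it stabilizes a Borel subgroup by \cite[Theorem 7.2]{St68}. On the Borel subalgebra modulo its nilpotent part, it permutes the simple coroots by a diagram automorphism. The sum over an orbit is fixed. It is not central, because a non-zero center occurs only in type $A_l$ with $p\mid l+1$, and is then spanned by an element involving all $l\geq4$ simple coroots.

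In the other cases, automorphisms preserve the standard filtration \cite[Vol.~I, Section 4.2]{Str}. So they act on the derived algebra $\mathfrak{sp}_{2r}$ of the component of degree zero, and the classical case applies.
\end{proof}

Now let $G$ be simply connected and simple, of rank $l$ and dimension $d$, with weight lattice $X$ and highest root $\beta_0$. Let $V(\lambda)$ and $L(\lambda)$ be the Weyl module and the irreducible module of highest weight $\lambda$. The irreducible restricted $\Lie(G)$-modules are the $L(\lambda)$ with $\lambda$ restricted.

\begin{lem}\label{small lem}
Let $\lambda\neq0$ be restricted with $\dim L(\lambda)\leq d$. Up to diagram automorphisms, either $\lambda=\beta_0$ or $\lambda$ is one of the following:
\[\begin{array}{ll}
A_l:\ \omega_1,\ \omega_2,\ 2\omega_1,\ \omega_3\ (l=5,6,7);& B_l:\ \omega_1,\ \omega_l\ (l\leq6);\\
C_l:\ \omega_1,\ \omega_2,\ \omega_3\ (l=3);& D_l:\ \omega_1,\ \omega_l\ (l\leq7);
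\end{array}\]
or the highest weight of the module of dimension $7,26,27,56$ for $G_2,F_4,E_6,E_7$. Moreover $V(\lambda)=L(\lambda)$, apart from the two \emph{exceptional} cases
\[(A_l,\beta_0)\mbox{ with }p\mid l+1,\qquad (C_l,\omega_2)\mbox{ with }p\mid l,\]
in which the radical of $V(\lambda)$ is the trivial module $k$.
\end{lem}
\begin{proof}See \cite{Lu}.\end{proof}

In this list $\langle\lambda,\beta_0^\vee\rangle=1$, except that the value is $2$ for $\beta_0$ and for $2\omega_1$ in type $A_l$.

\begin{lem}\label{Vinberg lem}
Let $E\neq0$ be a module for a complex simple Lie algebra such that $\partial v$ is surjective for some $v\in E$. Up to diagram automorphisms, $E$ is one of the following, where $Q$ denotes the natural module:
\begin{enumerate}[(a)]
\item $Q^{\oplus m}$ with $m\leq l$, in type $A_l$;
\item $\Lambda^2Q$, $\Lambda^2Q\oplus\Lambda^2Q$ or $\Lambda^2Q\oplus Q^*$, in type $A_l$ with $l\geq4$ even;
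\item $Q$ in type $C_l$, or a half-spin module in type $D_5$.
\end{enumerate}
\end{lem}
\begin{proof}This is Vinberg's classification \cite{Vi}; see also \cite{BM}.\end{proof}

All these modules have minuscule summands, and their dimensions lie between $2$ and $d-l$.

\section{Proof of Theorems~\ref{classical thm} and~\ref{Cartan thm}(a)}

In this section, $\fg$ is one of the algebras claimed to be rigid. Thus $\fg$ is perfect, and its proper ideals lie in its center $Z(\fg)$, which has dimension at most $1$. Fix a post-Lie structure on $\fg$, with $\fn,f,h,\gamma$ as in Proposition~\ref{fh prop}. We shall prove:

\begin{prop}\label{prop1}The Lie algebra $\fn$ is perfect.\end{prop}

\begin{prop}\label{prop2}Either $f=0$ or $h=0$.\end{prop}

Rigidity then follows from Proposition~\ref{fh prop}(c). In the first two subsections, we shall also check that
\begin{equation}\label{star}
\mbox{if $3p^m\leq\dim\fg$, then every action of $\fg$ on $\cO_m$ by derivations is trivial.}
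\end{equation}
This is used through the next lemma.

\begin{lem}\label{chief lem}
Assume $(\ref{star})$. Then every non-abelian chief factor $A$ of $\fn$ is simple, and $f,h$ induce homomorphisms $\fg\to\ad(A)$ which are not both zero.
\end{lem}
\begin{proof}
Since $\gamma$ is surjective, we have $\ad(\fn)\subset f(\fg)+h(\fg)$. So Lemma~\ref{Block lem} applies to the derivations of $A$ induced by $f(\fg)$ and $h(\fg)$, and $A\simeq S\otimes\cO_m$. These derivations act on the centroid $\cO_m$ of $A$, trivially by (\ref{star}). Hence they stabilize $S\otimes\mathfrak{m}$, where $\mathfrak{m}$ is the maximal ideal of $\cO_m$, and so $m=0$. As $\fg$ is perfect, both images are inner by Lemma~\ref{Out lem}. They are not both zero because $A$ is non-abelian.
\end{proof}

\subsection{Non-perfect types: the classical algebras}

Here $\fg$ is $\hg=\Lie(G)$ or $\hg/Z(\hg)$. We regard $\fg$-modules as $\hg$-modules. Note that $5^l>d$ for every root system. If $Z(\hg)\neq0$, then $G$ has type $A_l$ with $l\geq4$, and $5^{l-1}>d$.

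Part (b) below is a weak form of Premet's theorem \cite{Pr}. Its proof is the Heisenberg argument of Landazuri and Seitz \cite{LS}.

\begin{lem}\label{restricted lem}
\begin{enumerate}[(a)]
\item If $\hg$ acts non-trivially on $\cO_m$ by derivations, then $p^m>d$. In particular $(\ref{star})$ holds.
\item Every irreducible $\hg$-module of dimension at most $d$ is restricted.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The generalized weight spaces of the standard Cartan subalgebra grade $\cO_m$. Choose $m$ weight vectors whose images span $\cO_m/(k+\mathfrak{m}^2)$. They generate $\cO_m$, so the $\bF_p$-span of all weights has dimension at most $m$. The kernel of the action is central, so each root is a difference of two weights. The roots span an $\bF_p$-space of dimension $l-\dim Z(\hg)$, and the claim follows.

(b) Suppose that the $p$-character $\chi$ is non-zero. The $G$-conjugates of the root vector $e_{\beta_0}$ span $\hg$, so we may assume that $\chi(e_{\beta_0})\neq0$. The roots $\beta$ with $\langle\beta,\beta_0^\vee\rangle=1$ fall into $h^\vee-2$ pairs $\{\beta,\beta_0-\beta\}$, where $h^\vee\geq l+1$ is the dual Coxeter number. Let $\fb$ be spanned by their root vectors, by $e_{\beta_0}$, and by the coroot of $\beta_0$. Let $\fa$ be spanned by $e_{\beta_0}$ and one root vector from each pair. Then $\fa$ is an abelian ideal of $\fb$ with zero $p$-map, so it has a common eigenvector with eigenvalue $\chi|_\fa$. The pairing $\chi([a,b])$ has rank $\dim\fa=h^\vee-1$. By Lemma~\ref{bound lem}, the dimension is at least $p^l>d$.
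\end{proof}

\begin{lem}\label{Ext lem}
Let $W$ be an irreducible $\hg$-module with $\dim W\leq d$.
\begin{enumerate}[(a)]
\item We have $H^1(\hg,W)=0$ unless $W=L(\lambda)$ is exceptional. In that case every cocycle is $\partial v$ for some $v$ in the dual Weyl module containing $W$.
\item Let $V=L(\mu)$, where $\mu$ is the highest weight of a summand in Lemma~$\ref{Vinberg lem}$. If $\dim V+\dim W\leq d$, then $\Ext^1_{\hg}(V,W)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
In case (a) put $V=k$. By Lemma~\ref{restricted lem}, $M=V^*\otimes W$ is a $G$-module. The group $G$ acts on $H^1(\hg,M)$ with zero differential, so the weights of this space lie in $pX$. Suppose that one of them is non-zero, and take it to be dominant. It equals $\beta+\nu+\nu'$, where $\beta$ is a root or $0$, and $\nu,\nu'$ are weights of $V^*,W$. Pairing with $\beta_0^\vee$ gives $p\leq2+1+2$. Hence $p=5$, $V\neq k$, $\beta=\beta_0$ and $\langle\nu',\beta_0^\vee\rangle=2$. Since $\dim W\leq d-2$, we have $W\neq L(\beta_0)$. So we may assume that $G$ has type $A_l$ with $l\geq2$, and that $\nu'=2\omega_1$. But then the pairing of $\beta+\nu+\nu'$ with the first simple coroot is $2$, $3$ or $4$, which is not a multiple of $5$.

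Thus $G$ acts trivially on $H^1(\hg,M)$. Let $G_1$ be the Frobenius kernel. Hochschild's sequence \cite[I.9.19]{Ja}
\[0\longrightarrow H^1(G_1,M)\longrightarrow H^1(\hg,M)\longrightarrow(\hg^*)^{(1)}\otimes M^{\hg}\]
is $G$-equivariant. Here $M^{\hg}$ is $0$ or $k$, so the last term has no $G$-invariants. Also $H^i(G/G_1,k)=0$ for $i>0$. By the inflation-restriction sequence, we get
\[H^1(\hg,M)=H^1(G_1,M)^G=H^1(G,M)=\Ext_G^1(V,W).\]
By \cite[II.2.14]{Ja}, the last group is the space of homomorphisms from the radical of one of the two Weyl modules to the other irreducible module. Both claims now follow from Lemma~\ref{small lem}.
\end{proof}

\begin{lem}\label{module lem}
Suppose that a $\hg$-module $E\neq0$ admits a surjective cocycle. Then $E$ is semisimple, with the same highest weights as a module in Lemma~$\ref{Vinberg lem}$. In particular $2\leq\dim E<\dim\fg$.
\end{lem}
\begin{proof}
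The generic rank of $\partial v$ cannot increase under reduction modulo $p$. So the claim holds if $E$ is a direct sum of irreducible Weyl modules and the cocycle is a coboundary. By Lemma~\ref{Ext lem}(a), this covers every irreducible $E$ that is not exceptional.

In the two exceptional cases, the same lemma bounds the rank of a cocycle by the largest dimension of an orbit in the corresponding complex module. This is $l^2+l$ and $2l^2-2l$, respectively. It is less than $\dim E$, which is $l^2+2l-1$ with $l\geq4$ and $2l^2-l-2$ with $l\geq5$. So these cases do not occur.

In general, let $W$ be a proper irreducible submodule. By induction the claim holds for $E/W$, so $E\simeq W\oplus E/W$ by Lemma~\ref{Ext lem}(b). Thus $W$ is also a quotient of $E$, and the claim holds for it. Now $E$ is a sum of minuscule modules and $H^1(\hg,E)=0$, so the first paragraph applies.
\end{proof}

The next lemma is a modular version of a result of Burde and Moens \cite{BM}.

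\begin{lem}\label{class two lem}
We have $\fn^2=\fn^3$.
\end{lem}
\begin{proof}
Suppose not. By Proposition~\ref{quotient prop}, Lemma~\ref{module lem} applies to $E=\fn/\fn^3$ with the action $\rho$. The bracket gives a non-zero $\hg$-map $V_1\otimes V_2\to W$, where $V_1,V_2$ are irreducible summands of $\fn/\fn^2$, and $W$ is one of $\fn^2/\fn^3$. The weights of $\Hom_{\hg}(V_1\otimes V_2,W)$ lie in $pX$ and pair with $\beta_0^\vee$ to at most $3$. So they are zero, and the map is $G$-equivariant.

Since $E$ is reducible, $G$ has type $A_l$. Compare the characters of the center of $G$, which are residues modulo $l+1$. The cases $Q^{\oplus m}$ and $\Lambda^2Q\oplus\Lambda^2Q$ are impossible. In the case $\Lambda^2Q\oplus Q^*$, we must have $l=4$, $\fn/\fn^2=\Lambda^2Q$, and $W=Q^*=\Lambda^4Q$. By weights, $\{e_i\wedge e_j,e_s\wedge e_t\}$ is a multiple of $e_i\wedge e_j\wedge e_s\wedge e_t$. For distinct indices, the even permutation $(i\,s)(j\,t)$ fixes this vector and swaps the two arguments of the bracket. So the bracket is zero, a contradiction.
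\end{proof}

\begin{proof}[Proof of Proposition~$\ref{prop1}$ for the classical algebras]
Suppose that $\fn\neq\fn^2$. Lemma~\ref{module lem} applied to $\fn/\fn^2$ gives $0<\dim\fn^2\leq\dim\fg-2$. Choose a chief factor $A=\fn^2/I$. By Lemma~\ref{class two lem}, $\fn$ acts non-trivially on $A$. If $A$ were non-abelian, then Lemma~\ref{chief lem} would give $\dim A\geq\dim\fg-1$. So $A$ is abelian, and $\fn$ acts on it by commuting operators.

Let $R$ be the unital algebra they generate. Then $f(\fg)$ acts on $R$ by derivations, and $A$ is irreducible under $R$ and $f(\fg)$ together. Derivations kill idempotents, so $R$ is local. A proper invariant ideal $J$ of $R$ is nilpotent, so $JA=0$ and $J=0$. Hence $R\simeq\cO_m$ by Lemma~\ref{Block lem}. A faithful $\cO_m$-module contains a free one, because $\cO_m$ has simple socle. Thus $p^m\leq d$. By Lemma~\ref{restricted lem}(a), the action on $R$ is trivial, and so $R=k$.

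Therefore $\fn$ acts on $A$ through a linear form $\lambda$ which kills $\fn^2$ and $f(\fg)\fn$. Then $\lambda\circ\gamma$ kills $[\fg,\fg]=\fg$, and $\lambda=0$. This is a contradiction.
\end{proof}

\subsection{Non-perfect types: the Hamiltonian and contact algebras}\label{HK sec}

Let $P$ be the algebra $\cO_{2r}$ in the variables $x_1,y_1,\dots,x_r,y_r$. Let $S_i$ be its component of degree $i$, and let $t$ be the monomial of top degree $\tau=2r(p-1)$. Write $(\varphi,\psi)=\sum_a(\varphi_{x_a}\psi_{y_a}-\varphi_{y_a}\psi_{x_a})$ for the Poisson bracket.

In the contact case, put $\cO=P[z]/(z^p)$ with $z$ of degree $2$, and put
\begin{gather*}
\alpha=dz+\textstyle\sum_a(x_ady_a-y_adx_a),\quad D_{x_a}=\partial_{x_a}+y_a\partial_z,\quad D_{y_a}=\partial_{y_a}-x_a\partial_z,\\
X_\varphi=\varphi\partial_z+\textstyle\frac12\sum_a\big(D_{x_a}(\varphi)D_{y_a}-D_{y_a}(\varphi)D_{x_a}\big)\quad\mbox{for }\varphi\in\cO.
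\end{gather*}
The $X_\varphi$ are exactly the vector fields stabilizing $\cO\alpha$. We have $\alpha(X_\varphi)=\varphi$, and the Lie derivative satisfies $L_{X_\varphi}\alpha=\varphi_z\alpha$. The algebra $K(2r+1)$ is spanned by the $X_\varphi$ with $\varphi$ a monomial, where $z^{p-1}t$ is omitted if $p\mid r+2$.

In the Hamiltonian case, put $\cO=P$ and delete $\partial_z$ from the formulas. The algebra $H(2r)$ consists of the $X_\varphi$ with $\varphi\in S_1+\dots+S_{\tau-1}$.

In both cases put $N=\dim\cO$, and grade $\fg$ by $\deg X_\varphi=\deg\varphi-2$. Then $\fs=\{X_\varphi:\varphi\in S_2\}\simeq\mathfrak{sp}_{2r}$, and $\fg_0$ is $\fs\oplus kX_z$ or $\fs$. We often identify $X_\varphi$ with $\varphi$, so that $\fg_1$ is $S_3\oplus zS_1$ or $S_3$. For $c\in S_3$, $\ell\in S_1$ and $m\in S_i$, we have
\begin{align}
2[c,z^sm]&=z^s(c,m)-sz^{s-1}cm,\label{br1}\\
2[z\ell,z^sm]&=z^{s+1}(\ell,m)+(s+i-2)z^s\ell m.\label{br2}
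\end{align}
We first verify a standard generation property.

\begin{lem}\label{gen lem}
We have $\fg_j=[\fg_1,\fg_{j-1}]$ for $j\geq2$. In particular $\fs+\fg_{\geq1}$ is perfect.
\end{lem}
\begin{proof}
We begin by showing that $(S_3,S_{i-1})=S_i$ for $2\leq i<\tau$. The coefficient of $t$ in a product defines a non-degenerate invariant form on $P$. So it suffices to show that the $\fs$-module $C=\{g\in P:(S_3,g)=0\}$ meets $S_j$ trivially for $1\leq j\leq\tau-2$.

Call a monomial \emph{admissible} if, for each $a$, the exponents of $x_a$ and $y_a$ are both $0$ or both at least $p-2$. Bracketing with $x_a^3$ and $y_a^3$ shows that elements of $C$ involve only admissible monomials. Let $m$ occur in an element of $C\cap S_j$. If some pair $x_a,y_a$ is absent from $m$, take a variable $\eta$ in this pair and a variable $\xi$ dividing $m$. Otherwise, take distinct variables $\xi,\eta$ with exponent $p-2$ in $m$. Then $\eta\partial_\xi m$ is non-zero and not admissible. Some root vector of $\fs$ acts as $\eta\partial_\xi\pm\xi'\partial_{\eta'}$, where the prime denotes the partner variable and the second term is absent if $\eta=\xi'$. The second term cannot produce the monomial $\eta\partial_\xi m$ from an admissible one. This contradicts the $\fs$-stability of $C$, and settles the Hamiltonian case.

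In the contact case, let $z^sS_i\subset\fg_j$. For $i=\tau$ and $s<p-1$, add (\ref{br1}) for the two pairs $(c,z^{s+1}t/c)$ with $c=x_1^2y_1$ and $c=x_1y_1^2$. The result is $-2(s+1)z^st$. For $i=\tau$ and $s=p-1$, formula (\ref{br2}) gives $2[zx_1,z^{p-1}t/x_1]=-(2r+4)z^{p-1}t$. For $i<\tau$, the case $s=0$ was done above. The other cases follow by induction on $s$ from (\ref{br2}), since $(S_1,S_{i+1})=S_i$.
\end{proof}

\begin{lem}\label{chi lem}
Let $V$ be an irreducible $\fg$-module with $\dim V\leq\dim\fg$ and $p$-character $\chi$. Then $\chi(\fs+\fg_{\geq1})=0$. In the Hamiltonian case $\chi=0$.
\end{lem}
\begin{proof}
Let $B\subset P$ be the subalgebra generated by $x_1,\dots,x_r$. Let $\fa$ and $\fb$ be the images in $\fg$ of $B$ and $B+\sum_aBy_a$. Then $\fa$ is an abelian ideal of $\fb$ with zero $p$-map, and $\xi y_a$ acts on it as $-\frac12\xi\partial_{x_a}$. View $\chi$ as a linear form on $B$. Say that it has \emph{order} $e$ if $e$ is the largest degree of a monomial it does not kill.

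For each $i\leq\min(e,2)$, there is a monomial $\xi$ such that $\varphi\mapsto\chi(\xi\varphi)$ has order $i$. The $r$ forms $\varphi\mapsto\chi(\xi\partial_{x_a}\varphi)$ then have order $i+1<p$ and independent leading parts. By Lemma~\ref{bound lem}, we get $\dim V\geq p^{2r}$ if $e\geq1$, and $\dim V\geq p^{3r}$ if $e\geq2$. Recall that $r\geq2$ in the contact case. It follows that $\chi(x_1^2)=0$, and also $\chi(x_1)=0$ in the Hamiltonian case.

The same holds for every twist of $V$ by an automorphism of $\fg$. So $\chi$ vanishes on $\fs$, on the span $\Sigma$ of all images of $\fs$ under automorphisms, and in the Hamiltonian case on $\fg_{-1}$. The substitutions
\[(y_1,z)\mapsto\big(y_1+\tfrac32ux_1^2,\ z-\tfrac12ux_1^3\big),\qquad (x,y,z)\mapsto\frac{(x,\ y+uze_1,\ z)}{1-ux_1},\]
with $u\in k$, preserve $\cO\alpha$. They give curves of automorphisms tangent to $X_{x_1^3}$ and $2X_{zx_1}$. In the Hamiltonian case we use only the first, without $z$. As $S_3$ and $zS_1$ are irreducible under $\mathrm{Sp}_{2r}$, we obtain $[\fg_1,\Sigma]\subset\Sigma$. Hence $\Sigma$ contains $[\fg_1,\fs]=\fg_1$, and then $\fg_{\geq1}$ by Lemma~\ref{gen lem}.
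\end{proof}

We next recall the tensor modules, which go back to Shen \cite{Sh}. Let $\Omega$ be $\Omega^1/\cO\alpha$ in the contact case and $\Omega^1$ in the Hamiltonian case. It is free over $\cO$ on the $dx_a,dy_a$. Write $\bar d:\cO\to\Omega$ for the map induced by $d$. The Lie derivative along $X_\varphi$ acts on $\Omega=\cO\otimes k^{2r}$ as $X_\varphi+A_\varphi+\frac12\varphi_z$, with $A_\varphi\in\cO\otimes\mathfrak{sp}_{2r}$. It sends $dx_1$ to $-\frac12\bar d(D_{y_1}\varphi)$. So the coefficient in $A_\varphi$ of the long root vector $e:dx_1\mapsto dy_1$ is $-\frac12D_{y_1}^2\varphi$.

Given a restricted $\fs$-module $U$, a closed $1$-form $\theta$ and $\mu\in k$, let $M(U,\theta,\mu)$ be $\cO\otimes U$ with $X_\varphi$ acting as
\[X_\varphi+A_\varphi+c_{\theta,\mu}(X_\varphi),\quad\mbox{where }c_{\theta,\mu}(X_\varphi)=\theta(X_\varphi)+\mu\varphi_z.\]
Put $F(\theta,\mu)=M(k,\theta,\mu)$. In the Hamiltonian case we only need $\theta=0$ and $\mu=0$. We use three facts.
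\begin{enumerate}[(M1)]
\item Filter $\cO$ by order of vanishing. If $V\neq0$ is a submodule, then $\gr V$ is a graded submodule of $M(U,0,\mu)$. It meets $1\otimes U$, the space of $\fg_{<0}$-invariants.
\item If $\theta$ has constant coefficients, then by Jacobson's formula $M(U,\theta,\mu)$ has the $p$-character $\chi$ given by $\chi(X_\varphi)^p=\theta(X_\varphi)(0)^p+(\mu^p-\mu)\varphi_z(0)^p$.
\item For such $\theta$ and any module $V$ with this $p$-character, evaluation at the origin gives $\Hom_\fg(V,M(U,\theta,\mu))=\Hom_{\fg_{\geq0}}(V,U)$. Here $\fg_{\geq1}$ acts on $U$ as $0$, and $X_z$ acts as $\mu$.
\end{enumerate}
For (M3), note that the map from $M(U,\theta,\mu)$ to the module coinduced from $U$ is injective by (M1), and that both have dimension $N\dim U$.

The next lemma overlaps with known descriptions of irreducible modules, such as \cite{HZ}. We prove what we need directly.

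\begin{lem}\label{HK module lem}
Let $V$ be a non-trivial irreducible $\fg$-module with $\dim V\leq\dim\fg$. In the Hamiltonian case, $V$ is the adjoint module. In the contact case, one of the following holds:
\begin{enumerate}[(a)]
\item $V\subset F(\theta,\mu)$ and $\dim V\geq N-1$, where $\theta$ has constant coefficients;
\item $V\subset\bar d\cO\simeq\cO/k$ and $\dim V\geq N-2$.
\end{enumerate}
In particular $(\ref{star})$ holds.
\end{lem}
\begin{proof}
Let $U$ be any irreducible quotient of $V$ as a $\fg_{\geq0}$-module. By Lemma~\ref{chi lem}, it is killed by $\fg_{\geq1}$, and it is an irreducible restricted $\fs$-module. By (M2) and (M3), $V$ embeds in some $M(U,\theta,\mu)$ with $\theta$ constant, and $\theta=0$ if $\chi=0$. Moreover $\gr V$ contains $1\otimes U$.

Suppose that there are weight vectors $u_1,u_2\in U$ with $eu_1,eu_2$ independent. Filter $U$ by the eigenvalues of the cocharacter attached to $e$. The leading term of $X_\varphi(1\otimes u_i)$ is then $-\frac12D_{y_1}^2\varphi\otimes eu_i$, whenever this is non-zero. After a change of variables, $D_{y_1}$ is a partial derivative, so $D_{y_1}^2$ has rank $(1-2/p)N$ on $\cO$. Hence
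\[\dim V\geq2\big((1-2/p)N-1\big)>N,\]
which is false. So $e$ has rank at most $1$ on $U$.

If the rank is $0$, then $U$ is trivial. If it is $1$, then the coroot of $e$ has rank at most $2$. So at most two weights of $U$, in the usual coordinates, have first coordinate prime to $p$. Applying the Weyl group shows that the highest weight is $a\omega_1$ with $0<a<p$. If $a\geq2$, then $(a-1,1,0,\dots)$ is a third such weight when $r\geq2$, and $e$ has rank $a$ when $r=1$. Thus $U$ is trivial or natural.

In the Hamiltonian case, $V$ is the submodule generated by $1\otimes U$, so it is determined by $U$. The two choices give $k$ and the adjoint module.

Now consider the contact case. If $U$ can be chosen trivial, then $V\subset F(\theta,\mu)$. Suppose that $U$ is always natural. In $M(U,0,\mu)$ we have
\[X_\varphi\cdot dx_a=\bar d(X_\varphi x_a)+(\mu-\tfrac12)\varphi_z\,dx_a,\]
and likewise for $dy_a$. If $\mu\neq\frac12$, then working modulo $\bar d\cO$ gives
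\[\dim V\geq2r\big((1-1/p)N-1\big)-N>N,\]
since $r\geq2$. So $\mu=\frac12$, and $V$ lies in $\Omega$ with the Lie derivative twisted by $\theta$. The operator $d_\theta=d+\theta\wedge$ induces Rumin's differential \cite{Ru}
\[\delta:\Omega\longrightarrow\Omega^2/(\alpha\wedge\Omega^1+\cO\,d\alpha)=M(\Lambda^2U/k,\theta,1).\]
This is a map of $\fg$-modules. No composition factor of $\Lambda^2U$ is natural, so $\delta(V)=0$ by (M3).

Any $v\in\ker\delta$ has a lift $\tilde v\in\Omega^1$ with $d_\theta\tilde v=\alpha\wedge\kappa$ for some $1$-form $\kappa$. Applying $d_\theta$ gives $d\alpha\wedge\kappa\equiv0$ modulo $\alpha$. Since $r\geq2$, this forces $\kappa\in\cO\alpha$. Thus
\begin{equation}\label{lift}
d_\theta\tilde v=0,\quad\mbox{and so}\quad X\cdot v\equiv d_\theta(\tilde v(X))\pmod{\cO\alpha}\quad\mbox{for all }X\in\fg.
\end{equation}
Hence $V=\fg V$ lies in the image of the map $F(\theta,0)\to\Omega$ induced by $d_\theta$. If $d_\theta\psi\in\cO\alpha$, then applying $d_\theta$ shows that $d_\theta\psi=0$, so $\psi$ is $\fg$-invariant. The map is therefore injective if $\chi\neq0$, and has kernel $k$ if $\chi=0$. This gives the inclusion in (a) or (b).

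For the dimensions, it suffices to show that a graded submodule $Y$ of $F(0,\mu)$ with $\dim Y>1$ has codimension at most $1$. Applying $\fg_{-1}$ and $\fs$, we get $x_1\in Y$. The field $X_{x_1y_1^2}$ sends $x_1$ to $-x_1y_1$. For $\varphi=z^{p-1}t/x_1$, the field $X_\varphi$ sends $x_1y_1$ to $-\varphi/2$. So $Y$ contains $z^{p-1}S_{\tau-1}$, the homogeneous component just below the top. Now $\cO$ is free of rank one over the restricted enveloping algebra of $\fg_{<0}$, which is generated by $\fg_{-1}$. So $Y$ contains all lower components as well.

Finally, $\fg$ is perfect, so a non-trivial module has a non-trivial composition factor. Its dimension is at least $N-2$, which gives (\ref{star}).
\end{proof}

\begin{lem}\label{rank lem}
In the contact case, let $\theta$ be closed and $\mu\in k$. Then the map $\fg\to\cO/k$ induced by $c_{\theta,\mu}$ has rank at most $N-3$.
\end{lem}
\begin{proof}
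It suffices to find three independent fields $X_\varphi$ on which $c_{\theta,\mu}$ is constant. Since the bound is a closed condition, we need only do so for $(\theta,\mu)$ in a non-empty open set.

On $\cO[w]/(w^p-1)$, put $\tilde\alpha=w\alpha$ and $\varepsilon=w\partial_w$. Then $d\tilde\alpha$ is symplectic, and $\iota_\varepsilon d\tilde\alpha=\tilde\alpha$. The fields that commute with $\varepsilon$ and preserve $\tilde\alpha$ are the $\tilde X_\varphi=X_\varphi-\varphi_z\varepsilon$. The closed form $\Theta=\theta-\mu\,dw/w$ satisfies $\Theta(\tilde X_\varphi)=c_{\theta,\mu}(X_\varphi)$.

Define $Y$ by $\iota_Yd\tilde\alpha=\Theta$. Then $Y$ preserves $d\tilde\alpha$, and $[\varepsilon,Y]=-Y$. For $j\geq1$, the field $Y_j=Y^{p^j}$ preserves $d\tilde\alpha$ and commutes with $\varepsilon$, so it is some $\tilde X_\varphi$. It also commutes with $Y$, so $d(\Theta(Y_j))=L_{Y_j}\Theta=0$. Thus $\Theta(Y_j)$ is constant.

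The independence of $Y_1,Y_2,Y_3$ is an open condition, so one example suffices. Put
\begin{equation}\label{coords}
a_0=1+z+\textstyle\sum_i(x_iy_i-x_i),\quad a_i=1+x_i,\quad b_0=wa_0,\quad b_i=w(1-2y_i)a_i
\end{equation}
for $1\leq i\leq r$. These are coordinates with $a_i^p=b_i^p=1$ and $\tilde\alpha=\sum_{i=0}^rb_i\,da_i/a_i$. Take $\Theta=\sum_{i=0}^rc_i\,db_i/b_i$, with $c_i\in k$ independent over $\bF_p$. Then
\[Y=-\textstyle\sum_ic_ib_i^{-1}a_i\partial_{a_i}\quad\mbox{and}\quad Y_j=-\sum_ic_i^{p^j}a_i\partial_{a_i}.\]
Since $r\geq2$, the Moore determinant shows that $Y_1,Y_2,Y_3$ are independent.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{prop1}$ for $H(2r)$ and $K(2r+1)$]
Suppose that $\fn$ is not perfect. Then $\gamma$ induces a surjective cocycle $c:\fg\to V$ onto an irreducible quotient $V$ of $\fn/\fn^2$. As $\fg$ is perfect, $V$ is non-trivial, and Lemma~\ref{HK module lem} applies.

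In the Hamiltonian case, $c$ is an invertible derivation of $\fg$. We argue as in Jacobson \cite{Jac}. The semisimple part $D$ of $c$ is also an invertible derivation. If $x$ is an eigenvector of $D$, then $[D,(\ad x)^p]=0$. So $D(x^{[p]})=0$, and $x^{[p]}=0$. The eigenvectors span $\fg$, and together with $0$ they are closed under the bracket. By the Engel--Jacobson theorem $\fg$ is nilpotent, which is absurd.

In the contact case, we first make an observation. Let $M=M(U,0,\mu)$ with $\mu\in\bF_p^\times$. Then $M^\fg=0$, so every extension of $k$ by $M$ is restricted. Given a cocycle $\fg\to M$, evaluation at the origin gives a cocycle $\fg_{\geq0}\to U$. If the latter is a coboundary, then (M3) splits the extension, so the former is a coboundary too.

Suppose that $V\subset F(\theta,\mu)$. If $\chi\neq0$, then $H^1(\fg,V)=0$, because $V$ and $k$ have different $p$-characters. If $\chi=0$, then $\theta=0$ and $\mu\in\bF_p$. Also $\mu\neq0$, since every non-zero submodule of $F(0,0)$ contains $k$. The perfect ideal $\fs+\fg_{\geq1}$ of $\fg_{\geq0}$ acts trivially on $U=k$, and $X_z$ acts invertibly. So $H^1(\fg_{\geq0},U)=0$. In either case, $c=\partial v$ with $v\in F(\theta,\mu)$. The rank of $\partial v$ attains its maximum at some unit $v$, and for a unit we have $\partial v=v\,c_{\theta+dv/v,\mu}$. By Lemma~\ref{rank lem}, the rank of $c$ is at most $N-2<\dim V$.

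Suppose next that $V\subset\bar d\cO\subset\Omega=M(U,0,\frac12)$, with $U$ natural. Let $c_0:\fg_{\geq0}\to U$ be the evaluation of $c$. After adding a coboundary to $c_0$, we may assume that $c_0(X_z)=0$. Then $c_0$ commutes with $X_z$, so it kills $\fg_0$ and is $\fs$-equivariant. It kills $\fg_{\geq2}$ by Lemma~\ref{gen lem}. Since $\Hom_\fs(\fg_1,U)$ has dimension one, $c_0$ is a multiple of the evaluation of the cocycle $X_\varphi\mapsto\bar d\varphi_z$. By the observation,
\[c(X_\varphi)=\mu'\,\bar d\varphi_z+X_\varphi\cdot v\quad\mbox{for some }\mu'\in k\mbox{ and }v\in\Omega.\]
Now $\fg v\subset\bar d\cO$, so $\delta(v)$ is $\fg$-invariant and hence zero. By (\ref{lift}), $v$ lifts to a closed form $\theta'$, and $c=\bar d\circ c_{\theta',\mu'}$. By Lemma~\ref{rank lem}, the rank of $c$ is at most $N-3<\dim V$.

In both cases $c$ is not surjective, a contradiction.
\end{proof}

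\subsection{Perfect types}

We now know that (\ref{star}) holds and that $\fn$ is perfect, for every $\fg$ under consideration.

\begin{proof}[Proof of Proposition~$\ref{prop2}$]
Let $I$ be a maximal proper invariant ideal of $\fn$. Then $S=\fn/I$ is non-abelian, so it is simple by Lemma~\ref{chief lem}. Identifying $S$ with $\ad(S)$, we obtain homomorphisms $\overline f,\overline h:\fg\to S$. Their difference $\overline h-\overline f$ is the surjection induced by $\gamma$.

If $Z(\fg)\neq0$, then neither homomorphism is injective, since $S$ is simple and $\dim S\leq\dim\fg$. So in every case both factor through the simple algebra $\fg/Z(\fg)$. Hence $\dim S\leq\dim\fg/Z(\fg)$. On $\fg/Z(\fg)$, each of $\overline f,\overline h$ is therefore zero or an isomorphism, and $\overline h-\overline f$ is bijective. If both were isomorphisms, then $\overline h^{-1}\circ\overline f$ would fix no non-zero element, contrary to Lemma~\ref{fpf lem}. Thus $\overline f=0$ or $\overline h=0$.

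Finally, $\dim I=\dim Z(\fg)\leq1$, so $I$ is central in the perfect algebra $\fn$. A derivation of $\fn$ with image in $I$ kills $\{\fn,\fn\}=\fn$. Therefore $f=0$ or $h=0$.
\end{proof}

\section{Proof of Theorem~\ref{Cartan thm}(b)}

By Proposition~\ref{fh prop}, we must produce a bijective cocycle in each case. Write $\cO=\cO_m$ as $k[u_1,\dots,u_m]/(u_i^p-1)$. Recall that the exterior products of the forms $du_i/u_i$ give a basis of its de Rham cohomology. For a closed $1$-form $\eta$, the map $X\mapsto\eta(X)$ is a cocycle with values in $\cO$.

\subsection{Witt and special algebras}

For $W(m)=\Der(\cO)$, the cocycle $X\mapsto(Xu_1,\dots,Xu_m)$ into $\cO^m$ is bijective.

Let $\nu=du_1\wedge\dots\wedge du_m$. The algebra $S(m)$ consists of the $X$ for which $\iota_X\nu$ is exact, and it has dimension $(m-1)(p^m-1)$. Let $\cO'$ be the submodule of those $\varphi\in\cO$ for which $\varphi\nu$ is exact. It has dimension $p^m-1$.

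Choose $\xi=\sum_ic_iu_i\partial_{u_i}$ with $c_i\in k$ independent over $\bF_p$, so that $\ker\xi=k$. Let $\eta_1,\dots,\eta_{m-1}$ be a basis of the $k$-linear combinations of the $du_i/u_i$ that vanish on $\xi$. For $X\in S(m)$, the form $\eta_j(X)\nu=\eta_j\wedge\iota_X\nu$ is exact. So we have a cocycle
\[S(m)\longrightarrow(\cO')^{m-1};\quad X\mapsto(\eta_1(X),\dots,\eta_{m-1}(X)).\]
If $X$ lies in its kernel, then $X\in\cO\xi$, and so $\iota_X\nu=\psi\,\eta_1\wedge\dots\wedge\eta_{m-1}$ for some $\psi\in\cO$. This form is closed, so $\xi\psi=0$ and $\psi\in k$. It is exact, so $\psi=0$. Thus the cocycle is injective, and it is bijective by comparing dimensions.

\subsection{The contact algebra in three variables}

Take $r=1$ in Subsection~\ref{HK sec}. Since $p\nmid3$, the algebra $K(3)$ consists of all $X_\varphi$ and has dimension $p^3$. In the notation of (\ref{coords}), put $u=a_0$, $v=a_1$ and $s=b_1/b_0$. These are coordinates on $\cO$ with $u^p=v^p=s^p=1$. After multiplying $\alpha$ by a unit, we have $\alpha=du/u+s\,dv/v$.

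Choose $b\in k$ with $b^{p-1}\notin\bF_p$, and put
\begin{gather*}
\xi=v\partial_v-su\partial_u+bs\partial_s,\\
\eta_1=\frac{du}{u}+\frac{ds}{b},\qquad\eta_2=\frac{ds}{s}-b\frac{dv}{v},\qquad\eta_3=\frac{dv}{v}.
\end{gather*}
The $\eta_i$ are closed. They form a basis of $\Omega^1$ over $\cO$, and their classes form a basis of the first de Rham cohomology. Also $\eta_1(\xi)=\eta_2(\xi)=0$ and $\eta_3(\xi)=1$, while $\alpha=\eta_1-(s/b)\eta_2$. Jacobson's formula gives
\[\xi^p-b^{p-1}\xi=(1-b^{p-1})v\partial_v-u\partial_u.\]
So a function killed by $\xi$ depends only on $s$, and it is then constant.

Put $\omega=\eta_1\wedge\eta_2=\alpha\wedge\eta_2$, and consider the $K(3)$-module
\[V=\Omega^1/(d\cO+k\eta_3+\cO\alpha).\]
No non-zero element of $\cO\alpha$ is closed, so $\dim V=3p^3-(p^3-1)-1-p^3=p^3$. Since $\omega$ is closed, we have
\[\iota_{[X,Y]}\omega=L_X\iota_Y\omega-L_Y\iota_X\omega+d(\iota_Y\iota_X\omega).\]
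Hence $X\mapsto\iota_X\omega$ induces a cocycle $K(3)\to V$. It remains to show that it is injective.

Suppose that $\iota_X\omega=\kappa+\psi\alpha$ with $\kappa\in d\cO+k\eta_3$. Applying $d$ gives $L_X\omega=\psi\,d\alpha+d\psi\wedge\alpha$. Since $X$ stabilizes $\cO\alpha$, we have $\alpha\wedge L_X\omega=0$. So $\psi\,\alpha\wedge d\alpha=0$, and $\psi=0$.

Thus $\kappa=\iota_X\omega=A\eta_1+B\eta_2$ for some $A,B\in\cO$. Contracting $d\kappa=0$ with $\xi$ gives $\xi A=\xi B=0$, so $A$ and $B$ are constants. The classes of $\eta_1,\eta_2,\eta_3$ are independent, so $A=B=0$. Then $X\in\cO\xi$, and $\alpha(X)=0$. A contact field is determined by $\alpha(X)$, so $X=0$. This proves Theorem~\ref{Cartan thm}(b).\qed

\end{document}
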